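\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Truncated random harmonic polynomials]{On the zeros of random harmonic polynomials: a short proof for the truncated model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerario and Lundberg proved that a random harmonic polynomial of degrees $(n,m)$ from the truncated model has on average about $c_\alpha n^{3/2}$ zeros when $m=\alpha n$, and about $n$ zeros when $m$ is fixed. We give a short proof that avoids the closed formula of Li and Wei for the density of zeros. After a centering of the derivatives, the leading terms of the Jacobian cancel at every zero, and the limit follows from a tail bound for the binomial distribution. For fixed $m$ we obtain the sharper estimate $n+O(1)$.
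\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be complex polynomials of degrees $n>m\geq 0$, and consider the harmonic polynomial
\[
F(z)=p(z)+\ol{q(z)}.
\]
We write $N_F$ for the number of its zeros in $\CC$, and $J=|p'|^2-|q'|^2$ for its Jacobian determinant.

\subsection{The extremal problem}

The degrees do not determine $N_F$. The argument principle gives at least $n$ zeros, counted with multiplicity, and Wilmshurst \cite{W} showed that $N_F\leq n^2$. He conjectured the bound $3n-2+m(m-1)$. This holds for $m=1$ \cite{KS} but fails in general \cite{LLL, HLLM, Lu}.

\subsection{The average number of zeros}

Li and Wei \cite{LW} began the study of $\EE N_F$ for Gaussian coefficients. For independent Kostlan polynomials $p$ and $q$, they found $\EE N_F\sim\frac{\pi}{4}n^{3/2}$ when $m=n$, but only $\EE N_F\sim n$ when $m=\alpha n$ with $\alpha<1$. Hauenstein, Lerario, Lundberg and Mehta \cite{HLLM} then introduced the \emph{truncated model}
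\begin{equation}\label{eq:model}
p(z)=\sum_{k=0}^n a_kz^k,\qquad q(z)=\sum_{k=0}^m b_kz^k,\qquad \EE|a_k|^2=\EE|b_k|^2=\binom nk,
\end{equation}
whose coefficients are independent complex Gaussians. As usual, complex Gaussians are taken to be centered and circularly symmetric. A \emph{standard} one has density $\phi(w)=\pi^{-1}e^{-|w|^2}$ with respect to area measure $dA$.

\subsection{The asymptotics and the idea of the proof}

We prove the following.

\begin{thm}\label{thm:main}
Let $F$ be sampled from the model \eqref{eq:model}.
\begin{enumerate}
\item[(i)] If $n\to\infty$ and $m/n\to\alpha\in(0,1)$, then $\EE N_F\sim c_\alpha n^{3/2}$, where
\[
c_\alpha=\frac12\left(\arctan\sqrt{\frac{\alpha}{1-\alpha}}-\sqrt{\alpha(1-\alpha)}\right).
\]
\item[(ii)] For all $0\leq m<n$,
\[
n\leq \EE N_F\leq n+\frac{n}{n-m}\,m(m+1).
\]
In particular, $\EE N_F\sim n$ as $n\to\infty$ with $m$ fixed.
\end{enumerate}
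\end{thm}

The two asymptotic statements are the main theorem of Lerario and Lundberg \cite{LL}. The explicit upper bound in (ii) is a by-product of our proof.

The argument in \cite{LL} starts from Li and Wei's evaluation of the mean absolute value of a Gaussian quadratic form. This expresses the density of zeros as an algebraic function of truncated binomial sums. A dominating function is then built from several inequalities among those sums, and the pointwise limit is found by Laplace's method and Stirling's formula. Lundberg and Thomack \cite{LT} later gave another derivation of the Li--Wei formula, and work on other models \cite{T, TT, LT, LuW} also proceeds by estimating it.

We do not evaluate the density. Instead, we subtract the \emph{same} multiple of $p$ from $zp'$ and of $q$ from $zq'$. Since $|p|=|q|$ at a zero of $F$, the largest terms of $|zp'|^2-|zq'|^2$ cancel there. What remains is $\sqrt n\,|z|$ times a term with bounded moments, plus another such term, so domination is immediate. The truncation enters only through a $2\times2$ covariance matrix, which tends to the identity inside a critical circle and to zero outside it.

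The individual tools are known. The centered derivative of $p$ is, up to a factor, its covariant derivative for the Fubini--Study metric, which is commonly used in Kac--Rice computations; see Bleher, Shiffman and Zelditch \cite{BSZ}. Deriving the Kac--Rice formula from the area formula is standard \cite[Ch.~6]{AW}. Estimating binomial sums through the law of large numbers goes back to Bernstein's proof of the Weierstrass theorem \cite[Ch.~VII]{Fe}. The count of zeros by orientation appears in \cite{LL} in the proof of a corollary, whereas here it is the first step.

\subsection{Outline}

Section \ref{sec:formula} expresses $\EE N_F$ as an integral over $(0,1)$. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}, apart from the limit of the covariance matrix, which is checked in Section \ref{sec:lemma}. The proof uses no result from the literature on random polynomials.

\section{An integral formula for $\EE N_F$}\label{sec:formula}

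For $0<s<1$, let $K$ be a binomial random variable with parameters $(n,s)$, and set
\[
\sigma=\sqrt{ns(1-s)},\qquad Z=\frac{K-ns}{\sigma},\qquad \lambda=\frac{ns}{\sigma}=\sqrt{\frac{ns}{1-s}},
\]
\[
M=\begin{pmatrix}1&Z\\ Z&Z^2\end{pmatrix},\qquad \Gamma=\EE\big[M\,\one_{\{K\leq m\}}\big].
\]
Note that $\EE M$ is the identity matrix $I$. Let $(Q,Y)$ be a complex Gaussian vector with covariance matrix $\Gamma$, so that $\EE|Q|^2\leq1$ and $\EE|Y|^2\leq 1$. Let $X$ be an independent standard complex Gaussian, and put
\[
D=|X-\lambda Q|^2-|Y+\lambda Q|^2 .
\]
We write $x^\pm=\max(\pm x,0)$, and we let $N_\pm(T)$ be the number of zeros of $F$ in $T$ at which $\pm J>0$.

\begin{thm}\label{thm:formula}
For every Borel set $T\subset\CC$, with $s=|z|^2/(1+|z|^2)$,
\begin{equation}\label{eq:local}
\EE N_\pm(T)=n\int_T\EE\big[e^{-|Q|^2}D^\pm\big]\,\frac{dA(z)}{\pi(1+|z|^2)^2}.
\end{equation}
Moreover,
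\begin{equation}\label{eq:global}
\EE N_F=n+2n\int_0^1\EE\big[e^{-|Q|^2}D^-\big]\,ds .
\end{equation}
\end{thm}

\begin{proof}
Write $F=a_0+G$. Then $a_0$ is standard and independent of $G$, and $J$ is also the Jacobian of $G$. The area formula \cite[Sec.~3.3]{EG} states that
\[
\int_\CC g\,|J|\,dA=\int_\CC\ \sum_{z:\,G(z)=w}g(z)\,dA(w)
\]
for Borel $g\geq0$. Take $g=\phi(G)\one_{T\cap\{\pm J>0\}}$. Since $-a_0$ has density $\phi$, the right side is the expectation of $N_\pm(T)$ given $G$. Hence
\begin{equation}\label{eq:KR}
\EE N_\pm(T)=\int_T\EE\big[\phi(G(z))J^\pm(z)\big]\,dA(z).
\end{equation}

Fix $z\neq0$ and consider the finite measure $\nu(B)=\EE[J^\pm(z)\one_{\{F(z)\in B\}}]$ on $\CC$. Integrating first over $a_0$, we see that $\nu$ has the continuous density $w\mapsto\EE[\phi(w-G(z))J^\pm(z)]$. The integrand in \eqref{eq:KR} is the value of this density at $w=0$.

We compute the same density in a second way. With $R=(1+|z|^2)^{n/2}$, define
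\begin{align*}
(P,X)&=\frac1R\Big(p(z),\frac{zp'(z)-ns\,p(z)}{\sigma}\Big)=\sum_{k=0}^n\frac{a_kz^k}{R}\Big(1,\frac{k-ns}{\sigma}\Big),\\
(\ol Q,\ol Y)&=\frac1R\Big(q(z),\frac{zq'(z)-ns\,q(z)}{\sigma}\Big)=\sum_{k=0}^m\frac{b_kz^k}{R}\Big(1,\frac{k-ns}{\sigma}\Big).
\end{align*}
Both $a_kz^k/R$ and $b_kz^k/R$ have variance $\binom nk s^k(1-s)^{n-k}=\PP(K=k)$. So $(P,X)$ has covariance $\EE M=I$, and the independent pair $(Q,Y)$ has covariance $\Gamma$. Thus $(X,Q,Y)$ has the law described before the theorem, and $P$ is standard and independent of it. Since $\sigma^2/|z|^2=n/(1+|z|^2)^2$, we have
\[
F(z)=R(P+Q),\qquad J(z)=\frac{nR^2}{(1+|z|^2)^2}\Big(|X+\lambda P|^2-|Y+\lambda Q|^2\Big).
\]
Integrating first over $P$ and substituting $P=w/R-Q$, we find that $\nu$ also has the density
\[
w\mapsto\frac{n}{(1+|z|^2)^2}\,\EE\Big[\phi\big(\tfrac wR-Q\big)\Big(\big|X+\lambda(\tfrac wR-Q)\big|^2-|Y+\lambda Q|^2\Big)^\pm\Big].
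\]
This density is continuous too, so the two agree at $w=0$. This proves \eqref{eq:local}.

By Sard's theorem, $-a_0$ is almost surely a regular value of $G$, so $J\neq0$ at every zero of $F$. Also, $F(z)\sim a_nz^n$ at infinity. Hence the zeros are finite in number, and $F$ has winding number $n$ on large circles. The winding number is the sum of the signs of $J$ at the enclosed zeros (the argument principle \cite{DHL}). Therefore
\[
N_+(\CC)-N_-(\CC)=n,\qquad N_F=n+2N_-(\CC).
\]
Now \eqref{eq:global} follows from \eqref{eq:local}, because the map $z\mapsto s$ carries the measure $dA(z)/(\pi(1+|z|^2)^2)$ to Lebesgue measure on $(0,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The case $m/n\to\alpha$}

When the squares in $D$ are expanded, the terms in $\lambda^2$ cancel:
\begin{equation}\label{eq:cancel}
-D=\lambda W+|Y|^2-|X|^2,\qquad W=2\operatorname{Re}\big(\ol Q(X+Y)\big).
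\end{equation}
Let $h(\Gamma)=\EE[e^{-|Q|^2}W^+]$. By \eqref{eq:cancel}, the integrand in \eqref{eq:global} differs from $\lambda h(\Gamma)$ by at most $\EE|X|^2+\EE|Y|^2\leq2$. Consequently,
\begin{equation}\label{eq:reduced}
\EE N_F=2n^{3/2}\int_0^1h(\Gamma)\sqrt{\frac{s}{1-s}}\,ds+O(n).
\end{equation}

The Cauchy--Schwarz inequality gives $0\leq h(\Gamma)\leq2\sqrt2$. The function $h$ is also continuous on positive semidefinite matrices: realize $(Q,Y)$ as $\Gamma^{1/2}$ applied to a fixed pair of independent standard complex Gaussians, and use dominated convergence. It therefore suffices to know the limit of $\Gamma$, which is given by the next lemma (proved in Section \ref{sec:lemma}).

\begin{lemma}\label{lem:cov}
Fix $s\in(0,1)$, and let $n\to\infty$ with $m/n\to\alpha$. Then $\Gamma\to I$ if $s<\alpha$, and $\Gamma\to0$ if $s>\alpha$.
\end{lemma}

Clearly $h(0)=0$. When $\Gamma=I$, the variables $Q,X,Y$ are independent and standard. Given $Q$, the variable $W$ is then a centered real Gaussian with standard deviation $2|Q|$, so $W^+$ has conditional mean $\sqrt{2/\pi}\,|Q|$. As $|Q|^2$ is exponential with mean $1$,
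\[
h(I)=\sqrt{\frac2\pi}\int_0^\infty\sqrt u\,e^{-2u}\,du=\frac14 .
\]
Since $\sqrt{s/(1-s)}$ is integrable on $(0,1)$, dominated convergence in \eqref{eq:reduced} and the substitution $s=\sin^2t$ give
\[
\lim_{n\to\infty}\frac{\EE N_F}{n^{3/2}}=\frac12\int_0^\alpha\sqrt{\frac{s}{1-s}}\,ds=\int_0^{\arcsin\sqrt\alpha}\sin^2t\,dt=c_\alpha .
\]
This proves (i).

\subsection{The case of fixed $m$}

Here we use only $e^{-|Q|^2}D^-\leq|Y+\lambda Q|^2$. Since $Z+\lambda=K/\sigma$,
\[
\EE|Y+\lambda Q|^2=\EE\big[(Z+\lambda)^2\one_{\{K\leq m\}}\big]=\frac{\EE[K^2\one_{\{K\leq m\}}]}{ns(1-s)} .
\]
Inserting this in \eqref{eq:global} and evaluating the beta integrals, we get
\begin{align*}
0\leq\EE N_F-n&\leq2\sum_{k=1}^mk^2\binom nk\int_0^1s^{k-1}(1-s)^{n-k-1}\,ds\\
&=2\sum_{k=1}^m\frac{kn}{n-k}\leq\frac{n}{n-m}\,m(m+1).
\end{align*}
This proves (ii). \qed

\subsection{The phase transition in the density}

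The same argument recovers the local asymptotics observed in \cite{LL}. By \eqref{eq:local}, the zeros of $F$ have expected density
\[
\rho(z)=\frac{n}{\pi(1+|z|^2)^2}\,\EE\big[e^{-|Q|^2}|D|\big].
\]
Let $m/n\to\alpha$, and note that $\lambda=\sqrt n\,|z|$.

If $0<s<\alpha$, then $\EE[e^{-|Q|^2}|W|]\to2h(I)=\frac12$, so by \eqref{eq:cancel} the expectation above is asymptotic to $\lambda/2$. If $s>\alpha$, then $Y\to0$ and $\lambda Q\to0$ in $L^2$ by \eqref{eq:tail} below, so the expectation tends to $\EE|X|^2=1$. Hence
\[
\rho(z)\sim
\begin{cases}
\dfrac{n^{3/2}|z|}{2\pi(1+|z|^2)^2}, & 0<|z|^2<\dfrac{\alpha}{1-\alpha},\\[3mm]
\dfrac{n}{\pi(1+|z|^2)^2}, & |z|^2>\dfrac{\alpha}{1-\alpha}.
\end{cases}
\]

\section{Proof of Lemma \ref{lem:cov} using the fourth moment}\label{sec:lemma}

The standardized binomial variable satisfies
\[
\EE Z^4=3+\frac{1-6s(1-s)}{\sigma^2}\leq4
\]
for large $n$. If $\delta>0$ and $|K-ns|\geq\delta n$, then $|Z|\geq\delta\sqrt n$. Therefore
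\begin{equation}\label{eq:tail}
\EE\big[|Z|^j\,\one_{\{|K-ns|\geq\delta n\}}\big]\leq4(\delta\sqrt n)^{j-4},\qquad j=0,1,2.
\end{equation}
For $s<\alpha$ we write $I-\Gamma=\EE[M\one_{\{K>m\}}]$, and for $s>\alpha$ we use $\Gamma=\EE[M\one_{\{K\leq m\}}]$. In either case, once $n$ is large, the event in the indicator implies $|K-ns|\geq\delta n$ with $\delta=|s-\alpha|/2$. By \eqref{eq:tail}, every entry of the matrix in question tends to zero. \qed

\section{Concluding remarks}

The proof accounts for the exponent and for the critical radius. At a point $z$, the terms of $p$ that matter have degree close to $n|z|^2/(1+|z|^2)$, and $q$ has terms of these degrees precisely inside the critical circle. There the cross term $\lambda W$ in \eqref{eq:cancel} is present, and it multiplies the density of zeros of the analytic polynomial $p$ by $\sqrt n\,|z|/2$.

The bound (ii) shows that $\EE N_F\sim n$ whenever $m=o(\sqrt n)$. Since $c_\alpha\sim\alpha^{3/2}/3$ as $\alpha\to0$, it is natural to expect that $\EE N_F\sim n+m^{3/2}/3$ for all $m=o(n)$. We do not prove this here. Thomack and Tyree \cite{TT} make a similar conjecture for the Weyl model.

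\end{document}
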